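\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\G}{\mathbb G}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\overline{\otimes}}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\CLSI}{CLSI}
\allowdisplaybreaks

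\begin{document}
\title[Positive curvature for central semigroups]{Positive Ricci curvature and complete logarithmic Sobolev inequalities for central semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symmetric central Markov semigroup on a compact quantum group of Kac type has Ricci curvature, in the sense of the complete gradient estimate, at least one quarter of its lowest eigenvalue on an adjoint representation. This bound is strictly positive for the heat semigroups on free orthogonal quantum groups and quantum automorphism groups. On these quantum groups, the complete modified log-Sobolev constant of every ergodic symmetric central semigroup is within a factor $4$ of its spectral gap. For the heat semigroups we determine the constant asymptotically: it is $1/N-O(N^{-3})$ on $O_N^+$, and $(1+o(1))/(2d)$ on the quantum automorphism group of a $d$-dimensional $C^*$-algebra.
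\end{abstract}
\maketitle

\section{Introduction}
A bi-invariant metric on a compact Lie group has non-negative Ricci curvature. If the group is semisimple the curvature is strictly positive, and the Bakry--\'Emery theorem gives a log-Sobolev inequality. The first fact has a quantum counterpart. Brannan, Gao and Junge \cite{BGJ} proved that central semigroups on compact quantum groups of Kac type have non-negative geometric Ricci curvature, and Wirth and Zhang \cite{WZ} independently obtained the corresponding complete gradient estimate (in short, CGE). Combining zero curvature with a return time estimate, \cite{BGJ} derived the complete modified log-Sobolev inequality (in short, CLSI) for the heat semigroups on the free orthogonal quantum group $O_N^+$ and on the quantum automorphism group $G^+(B,\psi)$, $\dim B=d$. The constants obtained there are asymptotic to
\[
\frac{1}{4N\log N}\qquad\text{and}\qquad \frac1{4d\log d},
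\]
while the spectral gaps are $1/N$ and $1/(d-1)$.

Gao, Junge, LaRacuente and Li \cite{GJLL} later showed that the return time controls CLSI with no curvature assumption. This does not remove the logarithm, because the heat semigroup on $O_N^+$ mixes only at time $N\log N$, by Freslon, Teyssier and Wang \cite{FTW}. In another direction, Zhang \cite{Zh} recently proved the sharp $L_2$ log-Sobolev inequality on $O_N^+$, improving \cite{FHLUZ,BVY}. His result gives the optimal modified inequality without matrix coefficients. It does not give CLSI, since $L_2$ log-Sobolev inequalities do not survive matrix amplification \cite{GJLL}. To our knowledge, curvature $0$ and the orders $1/(N\log N)$ and $1/(d\log d)$ have remained the best bounds in the complete setting.

In this paper we give the quantum counterpart of the second fact. To a symmetric central semigroup $e^{-tA}$ with eigenvalues $\la_\pi$ we attach a set $\Ad(A)$ of irreducible representations, which plays the role of the adjoint representation. Our results are the following.
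\begin{enumerate}
\item[i)] The semigroup satisfies CGE with constant $\frac14\inf\{\la_v: v\in\Ad(A)\}$ (Theorem \ref{main}). For a compact Lie group this is the exact lower bound of the Ricci tensor. For the heat semigroups on $O_N^+$ and $G^+(B,\psi)$ we get the positive constants
\[
\frac{N}{2(N^2-1)}\qquad\text{and}\qquad\frac1{4(d-1)}.
\]
\item[ii)] On $O_N^+$, $U_N^+$, $G^+(B,\psi)$ and connected compact semisimple Lie groups, \emph{every} ergodic symmetric central semigroup satisfies
\[
\tfrac14\gap(A)\le \CLSI(A)\le \gap(A),
\]
and there is a similar entropy contraction in discrete time (Corollary \ref{gap}).
\item[iii)] With an absolute constant $C$, the heat semigroups satisfy (Theorem \ref{sharp})
\begin{align*}
\frac1N\Big(1-\frac C{N^2}\Big)&\le\CLSI(A)\le\frac1N&&\text{on }O_N^+,\\
\frac1{2d}\Big(1-\frac Cd\Big)&\le\CLSI(A)\le\frac1{2d}\Big(1+\frac C{\log d}\Big)&&\text{on }G^+(B,\psi).
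\end{align*}
\end{enumerate}
Thus the complete constant is asymptotically the spectral gap for $O_N^+$, and half of the spectral gap for the quantum permutation group $S_d^+$. We do not determine it exactly for fixed $N$ or $d$. Our curvature bound concerns CGE, and we make no claim about positivity of the stronger geometric curvature of \cite{BGJ}.

The proofs use the intertwining method of Carlen and Maas \cite{CM}, in the form developed in \cite{WZ,MWZ}. Left and right invariance give two liftings of a central semigroup to one-forms, and either of them proves curvature $0$. For i) and ii) we average the two. The model is the classical observation of Cartan and Schouten that the Levi-Civita connection of a compact Lie group is the mean of its two flat connections. For iii) we replace the mean of the two lifted generators by their maximum and estimate it with $6j$-symbols. Here we also split the heat kernel into an atom and an absolutely continuous part, an idea taken from \cite{FTW}.

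Section 2 collects definitions and standard facts. Section 3 contains the curvature bound and its application to $O_N^+$ and $G^+(B,\psi)$. The asymptotically optimal constants are obtained in Section 4. Section 5 treats Lie groups and $U_N^+$.

\section{Preliminary}
\subsection{Quantum Markov semigroups}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A \emph{Markov map} is a normal unital completely positive map on $\M$ that is self-adjoint on $L_2(\M)$. A \emph{Markov semigroup} is a weak$^*$-continuous semigroup $T_t=e^{-tA}$ of such maps, so symmetry is always assumed. It is \emph{ergodic} if $\ker A=\mathbb C1$, and $\gap(A)$ is the bottom of the spectrum of $A$ on $L_2(\M)\ominus\mathbb C1$. We assume that $\M$ has a weak$^*$-dense unital $*$-subalgebra $\A$ spanned by eigenvectors of $A$.

The letter $\R$ denotes an arbitrary second von Neumann algebra with a normal faithful tracial state. A map $\Phi$ on $\M$ acts on $\M\bten\R$ as $\Phi\ten\id$. In particular this applies to $E=\tau(\cdot)1$. We write $\St$ for the set of elements of the algebraic tensor product $\A\ten\R$ that are positive and invertible in $\M\bten\R$.

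\subsection{Modified logarithmic Sobolev inequalities}
For positive $\rho\in\M\bten\R$ put
\[
H(\rho)=\tau(\rho\log\rho),\qquad D(\rho)=D(\rho\|E\rho)=H(\rho)-H(E\rho).
\]
If also $\rho\in\dom(A^{1/2})$, its Fisher information is $I_A(\rho)=\lim_{\varepsilon\downarrow0}\langle A^{1/2}\rho,A^{1/2}\log(\rho+\varepsilon)\rangle$. On $\St$ this equals $\tau((A\rho)\log\rho)$. We use the normalization of \cite{BGJ}.

\begin{defi}
An ergodic Markov semigroup satisfies $\la$-CLSI if $2\la D(\rho)\le I_A(\rho)$ for all $\R$ and all bounded positive $\rho\in\dom(A^{1/2})$. The largest such $\la$ is denoted by $\CLSI(A)$.
\end{defi}

Testing on $1+\varepsilon x$, with $x$ a self-adjoint eigenvector and $\varepsilon\to0$, gives $\CLSI(A)\le\gap(A)$. The next lemma is standard.

\begin{lemma}\label{standard}
Let $T_t$ be ergodic.
\begin{enumerate}
\item[i)] $D(\rho)=\int_0^\infty I_A(T_t\rho)\,dt$ for $\rho\in\St$.
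\item[ii)] If a Markov map satisfies $D(\Phi\rho)\le\kappa D(\rho)$ on $\St$, then it does so on $(\M\bten\R)_+$.
\item[iii)] Each of the following, required for all $\R$ and $\rho\in\St$, is equivalent to $\la$-CLSI:
\[
2\la D(\rho)\le I_A(\rho);\qquad\qquad D(T_t\rho)\le e^{-2\la t}D(\rho)\ \text{ for all }t\ge0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\rho\in\St$ the curve $T_t\rho$ stays in $\St$, is smooth in norm and tends to $E\rho$ in norm. Moreover $\frac d{dt}D(T_t\rho)=-I_A(T_t\rho)$. This gives i), and shows that the first condition in iii) implies the second.

By the Kaplansky density theorem, every bounded positive $\rho$ is the $L_2$-limit of a bounded sequence $x_n^2+1/n\in\St$. Since $H$ is $L_2$-continuous on bounded sets, ii) follows.

Finally assume the second condition in iii). For bounded positive invertible $\rho\in\dom(A^{1/2})$, part ii) and $D(T_t\rho\|\rho)\ge0$ give
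\[
(1-e^{-2\la t})D(\rho)\le H(\rho)-H(T_t\rho)\le\tau\big((\rho-T_t\rho)\log\rho\big).
\]
Divide by $t$ and let $t\to0$. For non-invertible $\rho$, apply this to $\rho+\varepsilon$.
\end{proof}

\subsection{Curvature conditions}
The gradient form is
\[
\Gamma(x,y)=\tfrac12\big((Ax)^*y+x^*Ay-A(x^*y)\big)\in\A,\qquad x,y\in\A.
\]
By Cipriani and Sauvageot \cite{CS} there are an $\A$-bimodule $\Omega$ and a derivation $\delta:\A\to\Omega$ with the following properties. The elements $\delta(x)a$ span $\Omega$, and $(\delta(x)a\,|\,\delta(y)b)=a^*\Gamma(x,y)b$ is an $\A$-valued inner product. On the completion $\HH$ of $\Omega$ for $\tau((\cdot|\cdot))$, the map
\[
J(a\delta(x)b)=b^*\delta(x^*)a^*
\]
is an antiunitary involution. Since $\Gamma$ takes values in $\A$, both module actions are normal. We write $L_x,R_x$ for the left and right actions of $x\in\M\bten\R$ on $\HH\ten L_2(\R)$. Extending $J$ by the involution of $\R$, we have $JR_xJ=L_{x^*}$.

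Let $\Lambda(a,b)=(a-b)/(\log a-\log b)$ and $\|\xi\|_\rho^2=\langle\xi,\Lambda(L_\rho,R_\rho)\xi\rangle$. Following \cite{WZ}, the semigroup satisfies \emph{$\la$-CGE} if
\[
\|\delta T_tx\|_\rho\le e^{-\la t}\|\delta x\|_{T_t\rho}
\]
for all $\R$, $t\ge0$, $\rho\ge0$ and $x\in\dom(A^{1/2})$. By approximation it suffices to consider bounded $\rho$ and $x\in\A\ten\R$.

We need the intertwining criterion of \cite[Theorem 3.1]{WZ} for a single map. The last step of the proof is Stam's device of integrating along a commuting heat flow \cite{St}.

\begin{prop}\label{inter}
Let $\Phi$ be a Markov map that preserves $\A$ and commutes with $T_t$. Suppose $F$ is a bounded self-adjoint operator on $\HH$ such that
\[
FJ=JF,\qquad F\delta=\delta\Phi\ \text{ on }\A,\qquad FR_\rho F\le\kappa R_{\Phi\rho}\ \text{ for all }\rho\in(\M\bten\R)_+.
\]
Then $\|\delta\Phi x\|^2_\rho\le\kappa\|\delta x\|^2_{\Phi\rho}$, and $I_A(\Phi\rho)\le\kappa I_A(\rho)$ for $\rho\in\St$. If $T_t$ is ergodic, then also $D(\Phi\rho)\le\kappa D(\rho)$ for all $\rho\in(\M\bten\R)_+$.
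\end{prop}
\begin{proof}
Conjugation by $J$ gives $FL_\rho F\le\kappa L_{\Phi\rho}$. The transformer inequality and the monotonicity of the operator mean $\Lambda$ yield $F\Lambda(L_\rho,R_\rho)F\le\kappa\Lambda(L_{\Phi\rho},R_{\Phi\rho})$, which is the first assertion.

For $\rho\in\St$ let $M_s(\rho)=sL_\rho+(1-s)R_\rho$. The Leibniz rule and $C^1$-approximation of $\log$ by polynomials give
\[
I_A(\rho)=\langle\delta\rho,\Lambda(L_\rho,R_\rho)^{-1}\delta\rho\rangle=\int_0^1\langle\delta\rho,M_s(\rho)^{-1}\delta\rho\rangle\,ds.
\]
We have $FM_s(\rho)F\le\kappa M_s(\Phi\rho)$, that is, $\|M_s(\rho)^{1/2}FM_s(\Phi\rho)^{-1/2}\|^2\le\kappa$. Taking the adjoint inside the norm, we get $FM_s(\Phi\rho)^{-1}F\le\kappa M_s(\rho)^{-1}$. Since $\delta\Phi\rho=F\delta\rho$, the second assertion follows. Applying it to $T_t\rho$ and using Lemma \ref{standard} gives the third.
\end{proof}

\subsection{Compact quantum groups}
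Our general reference is \cite{NT}. For a compact quantum group $\G$ let $\A=\mathcal O(\G)$ be its Hopf $*$-algebra, with comultiplication $\Delta x=x_{(1)}\ten x_{(2)}$ (summation understood), counit $\epsilon$ and antipode $S$. For $\pi\in\Irr(\G)$ let $u^\pi\in B(H_\pi)\ten\A$ be a unitary representative, $n_\pi$ its dimension and $\chi_\pi=\sum_iu^\pi_{ii}$ its character. We write $P_\pi$ for the projection of $\A$ onto the coefficients of $u^\pi$. Tensor products are given by $v\ten u=v_{13}u_{23}$.

Unless stated otherwise $\G$ is of Kac type. Then the Haar state $\tau$ is a trace on $\M=L_\infty(\G)$, $S^2=\id$, and
\[
\tau\big((u^\pi_{ij})^*u^\si_{kl}\big)=\delta_{\pi\si}\delta_{ik}\delta_{jl}/n_\pi.
\]
A map $\Phi$ is \emph{central} if $\Delta\Phi=(\Phi\ten\id)\Delta=(\id\ten\Phi)\Delta$. Equivalently, $\Phi=\sum_\pi\phi_\pi P_\pi$ on $\A$ for scalars $\phi_\pi$ \cite{CFK}. For a central Markov map the $\phi_\pi$ are real and $\phi_{\bar\pi}=\phi_\pi$.

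\section{Central semigroups on compact quantum groups}
Throughout this section $T_t=e^{-tA}$ is a central Markov semigroup with $A=\sum\la_\pi P_\pi\neq0$.

\subsection{The adjoint representation}
The following construction is that of Woronowicz's bicovariant calculi \cite{Wo}, applied to the cocycle of a Sch\"urmann triple (see \cite{CFK}). Put $\Gamma_\epsilon=\epsilon\circ\Gamma$. Centrality gives
\begin{equation}\label{twoforms}
\Gamma(x,y)=x_{(1)}^*y_{(1)}\,\Gamma_\epsilon(x_{(2)},y_{(2)})=\Gamma_\epsilon(x_{(1)},y_{(1)})\,x_{(2)}^*y_{(2)}.
\end{equation}
For $\xi=\delta(x_{(1)})S(x_{(2)})$ we get $(\xi|\xi)=\Gamma_\epsilon(x,x)1$, so $\Gamma_\epsilon$ is positive semidefinite. Let $\eta:\A\to K$ be the quotient map onto the associated inner product space. Equip $K\ten\A$ with $(h\ten a\,|\,h'\ten b)=\langle h,h'\rangle a^*b$. By \eqref{twoforms},
\[
\Theta(\delta(x)a)=\eta(x_{(2)})\ten x_{(1)}a,\qquad\Theta'(\delta(x)a)=\eta(x_{(1)})\ten x_{(2)}a
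\]
define right $\A$-linear maps $\Omega\to K\ten\A$ that preserve inner products. Both are bijective, because
\[
\eta(x)\ten1=\Theta\big(\delta(x_{(2)})S(x_{(1)})\big)=\Theta'\big(\delta(x_{(1)})S(x_{(2)})\big).
\]
The transition map $\mathbf v=\Theta'\Theta^{-1}$ sends $\eta(x)\ten1$ to $\eta(x_{(2)})\ten x_{(3)}S(x_{(1)})$. Explicitly,
\begin{equation}\label{ad}
\mathbf v\big(\eta(u^\pi_{ij})\ten1\big)=\sum_{a,b}\eta(u^\pi_{ab})\ten u^\pi_{bj}(u^\pi_{ai})^*.
\end{equation}
Thus $e_j\ten\bar e_i\mapsto\eta(u^\pi_{ij})$ intertwines $u^\pi\ten\overline{u^\pi}$ with $\mathbf v$. Consequently every finite subset of $K$ lies in a finite dimensional invariant subspace, on which $\mathbf v$ is a unitary representation of $\G$.

\begin{defi}
We call $\mathbf v$ the adjoint representation of $A$. We write $\Ad(A)\subset\Irr(\G)$ for the set of its irreducible components, and call $A$ semisimple if $\Ad(A)$ does not contain the trivial representation.
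\end{defi}

\begin{lemma}\label{semisimple}
Every element of $\Ad(A)$ occurs in some $u^\pi\ten\overline{u^\pi}$. The generator $A$ is semisimple if and only if $\Gamma_\epsilon(\chi_\pi,\chi_\pi)=0$ for all $\pi$.
\end{lemma}
\begin{proof}
The first assertion was just shown. The projection onto the invariant vectors is $(\id\ten\tau)\mathbf v$, and by \eqref{ad} it maps $\eta(u_{ij}^\pi)$ to $\delta_{ij}\eta(\chi_\pi)/n_\pi$.
\end{proof}

\begin{theorem}\label{main}
Let $T_t=e^{-tA}$ be a central Markov semigroup on a compact quantum group of Kac type.
\begin{enumerate}
\item[i)] $T_t$ satisfies $\la$-CGE with $\la=\frac14\inf_{v\in\Ad(A)}\la_v$.
\item[ii)] If $T_t$ is ergodic, every central Markov map $\Phi=\sum\phi_\pi P_\pi$ satisfies
\[
D(\Phi\rho)\le\frac{1+\sup_{v\in\Ad(A)}\phi_v}2\,D(\rho)\qquad\text{for all $\R$ and }\rho\in(\M\bten\R)_+.
\]
\item[iii)] If $T_t$ is ergodic, every ergodic central Markov generator $A'=\sum\la'_\pi P_\pi$ satisfies $\CLSI(A')\ge\frac14\inf_{v\in\Ad(A)}\la'_v$.
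\end{enumerate}
\end{theorem}

In ii) and iii) the generator $A$ is only auxiliary, so a single semisimple generator controls all central maps.

\begin{cor}\label{gap}
Suppose $\G$ admits an ergodic semisimple central generator. Then every ergodic central Markov semigroup $e^{-tA'}$ on $\G$ satisfies
\[
\tfrac14\gap(A')\le\CLSI(A')\le\gap(A'),
\]
and every central Markov map satisfies $D(\Phi\rho)\le\frac12(1+\sup_{\pi\ne1}\phi_\pi)D(\rho)$.
\end{cor}

\subsection{Multipliers in two variables}
The definitions and rules up to \eqref{sum} do not use the Kac assumption. Let $v\in B(H_v)\ten\A$ be a unitary representation, and regard elements of $H_v\ten\A$ as columns. For a real function $f$ on $\Irr(\G)^2$ define
\[
F_f^v(x)=\sum_{\pi,\si}f(\pi,\si)\,v^*P_\si(vP_\pi x),\qquad x\in H_v\ten\A.
\]
The space $H_v\ten\A$ is spanned by the columns $x_{\pi,\alpha}(z)=(1\ten e_\alpha^*)u^\pi_{23}z$, where $z\in H_v\ten H_\pi$ and $(e_\alpha)$ is the orthonormal basis of $H_\pi$. Let $\Pi_\si^{v,\pi}$ be the projection onto the $\si$-isotypic component of $H_v\ten H_\pi$. Since $vx_{\pi,\alpha}(z)=(1\ten e_\alpha^*)(v\ten u^\pi)z$, we have
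\begin{equation}\label{coeff}
F_f^v\big(x_{\pi,\alpha}(z)\big)=x_{\pi,\alpha}(f_\pi z),\qquad f_\pi=\sum_\si f(\pi,\si)\Pi_\si^{v,\pi}.
\end{equation}
In particular $F^v_{fg}=F^v_fF^v_g$, and only the values $f(\pi,\si)$ with $u^\si\subset v\ten u^\pi$ matter.

\begin{defi}
For a central map $\Phi$ on $\A$, we write $f\prec_v\Phi$ if
\[
F_f^v(x)^*F_f^v(x)\le\Phi(x^*x)\quad\text{in }C_r(\G)\ten_{\min}\CC
\]
for every unital $C^*$-algebra $\CC$ and every $x\in H_v\ten\A\ten\CC$.
\end{defi}

If $f\prec_v\Phi$ and $\Phi$ is completely positive, then $f^n\prec_v\Phi^n$ by iteration. For finitely many $\kappa_i>0$, the inequality $(\sum y_i)^*(\sum y_i)\le(\sum\kappa_i)\sum\kappa_i^{-1}y_i^*y_i$ gives
\begin{equation}\label{sum}
f_i\prec_v\kappa_i\Phi_i\ \text{ for all }i\quad\Longrightarrow\quad\sum_if_i\prec_v\Big(\sum_i\kappa_i\Big)\sum_i\Phi_i.
\end{equation}

\begin{prop}\label{criterion}
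Let $\Phi=\sum\phi_\pi P_\pi$ be a central Markov map. Suppose a bounded real function $f$ satisfies $f(\pi,\pi)=\phi_\pi$, $f(\bar\pi,\bar\si)=f(\pi,\si)$, and $f\prec_v\kappa\Phi$ for all $v\in\Ad(A)$. Then the conclusions of Proposition \ref{inter} hold.
\end{prop}
\begin{proof}
On $\Omega$ put
\[
\vec P_\pi=\Theta^{-1}(\id\ten P_\pi)\Theta,\qquad\vec P'_\si=\Theta'^{-1}(\id\ten P_\si)\Theta',\qquad F=\sum_{\pi,\si}f(\pi,\si)\vec P'_\si\vec P_\pi.
\]
On each irreducible component $H_v\subset K$, the map $\Theta F\Theta^{-1}$ is $F_f^v$. By \eqref{coeff} and the orthogonality relations, $F$ extends to a bounded self-adjoint operator on $\HH$. Splitting $\xi\in\Omega\ten\R$ into finitely many orthogonal irreducible components, we get $(F\xi|F\xi)\le\kappa\Phi((\xi|\xi))$. Hence for $\rho\ge0$,
\[
\langle F\xi,R_\rho F\xi\rangle=\tau\big((F\xi|F\xi)\rho\big)\le\kappa\,\tau\big((\xi|\xi)\Phi\rho\big)=\kappa\langle\xi,R_{\Phi\rho}\xi\rangle.
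\]

Let $\epsilon_\pi=\epsilon\circ P_\pi$, so that $P_\pi=(\epsilon_\pi\ten\id)\Delta=(\id\ten\epsilon_\pi)\Delta$. Then
\begin{align*}
\vec P_\pi(a\delta(x)b)&=\epsilon_\pi(a_{(1)}x_{(1)}b_{(1)})\,a_{(2)}\delta(x_{(2)})b_{(2)},\\
\vec P'_\si(a\delta(x)b)&=a_{(1)}\delta(x_{(1)})b_{(1)}\,\epsilon_\si(a_{(2)}x_{(2)}b_{(2)}).
\end{align*}
For $a=1$ these formulas follow from the definitions of $\Theta$ and $\Theta'$, and in general from $a\delta(x)b=\delta(ax)b-\delta(a)xb$. They show that $\vec P_\pi\delta=\vec P_\pi'\delta=\delta P_\pi$, so $F\delta=\delta\Phi$. As $\overline{\epsilon_\pi(y)}=\epsilon_{\bar\pi}(y^*)$, they also give $J\vec P_\pi=\vec P_{\bar\pi}J$ and $J\vec P'_\si=\vec P'_{\bar\si}J$. Therefore $JF=FJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a central Markov map and $f(\pi,\si)=\frac12(\phi_\pi+\phi_\si)$. We claim that for every irreducible $v$,
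\begin{equation}\label{average}
f\prec_v\frac{1+\phi_v}2\,\Phi.
\end{equation}
Take a Stinespring dilation $\Phi(y)=V^*\varpi(y)V$ on $C_r(\G)\ten_{\min}\CC$, with $V$ an isometry, and apply it entrywise to matrices. Then
\[
F_f^v(x)=\tfrac12\big(\Phi(x)+v^*\Phi(vx)\big)=V_1^*\varpi(x)V,\qquad V_1=\tfrac12\big(V+\varpi(v)^*Vv\big).
\]
Since $v$ is unitary and $\Phi(v)=\phi_vv$,
\[
4V_1^*V_1=2+\Phi(v)^*v+v^*\Phi(v)=2+2\phi_v.
\]
Thus $F_f^v(x)^*F_f^v(x)\le\|V_1\|^2\,V^*\varpi(x^*x)V$, which is \eqref{average}. Proposition \ref{criterion} now gives ii).

Next let $e^{-tA'}$ be a central Markov semigroup and $\mu=\inf_{v\in\Ad(A)}\la'_v$. Apply \eqref{average} to $e^{-tA'/n}$ and take the $n$-th power. Proposition \ref{criterion} then applies to $\Phi=e^{-tA'}$ with
\[
\kappa_n=\Big(\frac{1+e^{-t\mu/n}}2\Big)^n,\qquad\lim_{n\to\infty}\kappa_n=e^{-t\mu/2}.
\]
For $A'=A$, the resulting gradient estimate is i). If $T_t$ is ergodic we obtain $D(e^{-tA'}\rho)\le e^{-t\mu/2}D(\rho)$, which is iii) by Lemma \ref{standard}.
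\end{proof}

\subsection{Free orthogonal quantum groups}
Let $U_0=1$, $U_1(x)=x$ and $U_{k+1}=xU_k-U_{k-1}$. For $N\ge2$, the irreducible representations $u^k$, $k\ge0$, of $O_N^+$ are self-conjugate and obey the fusion rules of $SU(2)$. Their characters are $\chi_k=U_k(\chi_1)$ and their dimensions are $U_k(N)$ \cite{Ba96}. The heat semigroup \cite{CFK,FHLUZ} has eigenvalues $\la_k=U_k'(N)/U_k(N)$. If $N=q+q^{-1}$ with $0<q<1$, then
\begin{equation}\label{eigen}
(q^{-1}-q)\frac{U_k'(N)}{U_k(N)}=(k+1)\frac{1+q^{2k+2}}{1-q^{2k+2}}-\frac{1+q^2}{1-q^2}.
\end{equation}
Because $x\coth x$ increases for $x>0$, the $\la_k$ are nondecreasing in $k$. The same holds for $N=2$ by continuity. The semigroup is therefore ergodic, with spectral gap $1/N$.

\begin{theorem}\label{orth}
For $N\ge2$, the heat generator of $O_N^+$ is semisimple and satisfies $\la$-CGE and $\la$-CLSI with $\la=\frac N{2(N^2-1)}$. In particular, Corollary \ref{gap} applies to $O_N^+$.
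\end{theorem}
\begin{proof}
For every polynomial $g$ we have $\epsilon(g(\chi_1))=g(N)$ and $\epsilon(Ag(\chi_1))=g'(N)$, since this holds for $g=U_k$. Hence
\[
2\Gamma_\epsilon(\chi_k,\chi_k)=2U_k'(N)U_k(N)-(U_k^2)'(N)=0.
\]
By Lemma \ref{semisimple} and the fusion rules, $\Ad(A)\subset\{u^2,u^4,\dots\}$. Apply Theorem \ref{main}, noting that $\la_2=2N/(N^2-1)$.
\end{proof}

\subsection{Quantum automorphism groups}
Let $B$ be a $C^*$-algebra of finite dimension $d\ge4$, and let $\psi$ be the normalized trace of its left regular representation. The quantum automorphism group $G^+(B,\psi)$ has the fusion rules of $SO(3)$ \cite{Ba99}, and equals $S_d^+$ when $B=\mathbb C^d$. We label its irreducible representations by the \emph{even} integers $m$. Then $u^m$ has dimension $U_m(\sqrt d)$, and its character is the polynomial $U_m(\sqrt x)$ evaluated at $\chi=1+\chi_2$. The heat semigroup \cite[Section 3.3]{BGJ} has eigenvalues
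\[
\la_m=\frac{U_m'(\sqrt d)}{2\sqrt d\,U_m(\sqrt d)}.
\]
By \eqref{eigen} it is ergodic, with spectral gap $\la_2=1/(d-1)$.

\begin{theorem}\label{aut}
The heat generator of $G^+(B,\psi)$ is semisimple and satisfies $\la$-CGE and $\la$-CLSI with $\la=\frac1{4(d-1)}$. In particular, Corollary \ref{gap} applies to $G^+(B,\psi)$.
\end{theorem}
\begin{proof}
Here $\epsilon(g(\chi))=g(d)$ and $\epsilon(Ag(\chi))=g'(d)$ for all polynomials $g$, as one checks on $g(x)=U_m(\sqrt x)$. As before $\Gamma_\epsilon(\chi_m,\chi_m)=0$, and Theorem \ref{main} applies.
\end{proof}

\section{Asymptotically optimal constants for heat semigroups}
For large $N$ and $d$, the CLSI constants in Theorems \ref{orth} and \ref{aut} can be improved by a factor tending to $2$. The result is asymptotically optimal.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that the heat generators satisfy
\begin{align*}
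\frac1N\Big(1-\frac C{N^2}\Big)&\le\CLSI(A)\le\frac1N&&\text{on }O_N^+,\ N\ge2,\\
\frac1{2d}\Big(1-\frac Cd\Big)&\le\CLSI(A)\le\frac1{2d}\Big(1+\frac C{\log d}\Big)&&\text{on }G^+(B,\psi),\ d\ge4.
\end{align*}
\end{theorem}

We treat the two families together, putting $N=\sqrt d$ for the second. Write
\[
N=q+q^{-1},\qquad Q=q^2,\qquad[m]=\frac{q^{-m}-q^m}{q^{-1}-q},\qquad\omega_m=\frac{Q^{m+1}}{1-Q^{m+1}}.
\]
By enlarging $C$, we may assume that $q$ is below any fixed absolute constant. \emph{All constants implied by $O(\cdot)$ in this section are absolute.} In both families $\dim u^m=[m+1]$, and $\chi_m$ is self-adjoint of norm $m+1$ in $\M$ (see \cite[Section 3]{BGJ}).

Let $A_0=\sqrt{N^2-4}\,A$ for $O_N^+$, and $A_0=2N\sqrt{N^2-4}\,A$ for $G^+(B,\psi)$. By \eqref{eigen}, the eigenvalue of $A_0$ on $u^m$ is
\[
\ell_m=m+2(m+1)\omega_m-2\omega_0.
\]
Fix $0<t\le1$, and put $r=e^{-t}$ and $\phi_m=e^{-t\ell_m}$. The main estimate is the following.

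\begin{prop}\label{max}
The function $f(k,l)=\phi_{\max(k,l)}$ satisfies $f\prec_{u^n}(r^2+O(Q))\,e^{-tA_0}$ for every even $n\ge2$.
\end{prop}

We will show that $e^{-tA_0}$ dominates the sum of an atomic part and a small multiple of $E$. The atomic part controls the behaviour of $f$ at infinity, and $E$ controls the remainder.

\subsection{Decomposition of the heat kernel}
Let $s=r/q+q/r\in(2,N)$, and let $\Psi$ be the central map with eigenvalues $\varphi_m=U_m(s)/U_m(N)$. For such $s$, these numbers define unital completely positive multipliers on $O_N^+$ and on $SU_q(2)$ \cite{Br,DFY}. Put
\[
\beta=e^{2t\omega_0},\qquad w=\beta\,\frac{1-Q/r^2}{1-Q}>0.
\]

\begin{lemma}\label{kernel}
We have $w\le1$, and $e^{-tA_0}-w\Psi-t^2QE$ is completely positive. For all integers $m\ge0$,
\begin{equation}\label{tails}
\phi_m=\beta r^m+O\big(tQ(6Q)^m\big),\qquad w\varphi_m=\beta r^m+O\big(tQ(6Q)^m\big).
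\end{equation}
\end{lemma}
\begin{proof}
Let $y_m=2t(m+1)$. Using $U_m(z+z^{-1})=z^m(1-z^{-2m-2})/(1-z^{-2})$, we find
\[
\phi_m=\beta r^me^{-y_m\omega_m},\qquad w\varphi_m=\beta r^m\big(1-\omega_m(e^{y_m}-1)\big).
\]
Both differ from $\beta r^m$ by at most $\beta r^m\omega_my_me^{y_m}$. As $r^me^{y_m}\le e^{m+2}$ and $(m+1)e^m\le6^m$, this proves \eqref{tails}. Their difference is
\[
g_m=\phi_m-w\varphi_m=\beta r^m\Big[\big(e^{-y_m\omega_m}-1+y_m\omega_m\big)+\omega_m\big(e^{y_m}-1-y_m\big)\Big].
\]
Both terms in the bracket are non-negative. Hence $1-w=g_0\ge2t^2Q$, and
\[
0\le g_m\le\beta r^m\omega_my_m^2e^{y_m}=O\big(t^2Q(m+1)^2(eQ)^m\big).
\]
Since $[m+1]=O(q^{-m})$, it follows that $\sum_{m\ge1}g_m[m+1](m+1)=O(t^2Qq)$. For small $q$ the element
\[
h=\sum_{u^m\in\Irr(\G)}g_m[m+1]\chi_m-t^2Q
\]
of $\M$ is therefore positive. By orthogonality, $e^{-tA_0}-w\Psi-t^2QE=(\id\ten\tau(h\,\cdot))\Delta$, which is completely positive.
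\end{proof}

\subsection{Two domination estimates}
The first estimate concerns $E$.

\begin{lemma}\label{haar}
Let $v=u^n$. Then $g\prec_v\kappa E$ whenever
\[
\kappa=\sum_{k,l:\ u^l\subset u^n\ten u^k}g(k,l)^2\,\frac{[k+1][l+1]}{[n+1]}<\infty.
\]
\end{lemma}
\begin{proof}
Write $x=\sum_{k,\alpha}[k+1]^{1/2}x_{k,\alpha}(z_{k,\alpha})$, a finite sum with $z_{k,\alpha}\in H_n\ten H_k\ten\CC$. Then $E(x^*x)=\sum z_{k,\alpha}^*z_{k,\alpha}$. Let $\hat g_k=\sum_lg(k,l)\Pi_l^{v,k}$. By \eqref{coeff},
\[
F_g^v(x)=\sum_{k,\alpha}b_{k,\alpha}z_{k,\alpha},\qquad b_{k,\alpha}=[k+1]^{1/2}(1\ten e_\alpha^*)u^k_{23}\hat g_k.
\]
By the Cauchy--Schwarz inequality it suffices to show $\sum b_{k,\alpha}b_{k,\alpha}^*\le\kappa$.

Since $\hat g_k$ commutes with $v_{13}u^k_{23}$, we have $u^k_{23}\hat g_k^2(u_{23}^k)^*=v_{13}^*\hat g_k^2v_{13}$. Put $X=(\id\ten\Tr)(\hat g_k^2)$ and apply $\id\ten\Tr\ten\tau$ to this identity. Traciality gives $X=(\id\ten\tau)(v^*Xv)$, which by orthogonality is the scalar $\Tr(\hat g_k^2)/[n+1]$. Therefore
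\[
\sum_\alpha b_{k,\alpha}b_{k,\alpha}^*=[k+1]\,v^*Xv=\frac{[k+1]}{[n+1]}\Tr(\hat g_k^2).
\]
The fusion rules are multiplicity free, so the sum over $k$ is $\kappa$.
\end{proof}

The second estimate concerns $\Psi$. Fix an even $n$. The pairs with $u^l\subset u^n\ten u^k$ are parametrized by
\[
k=c+p,\qquad l=c+n-p,\qquad c\ge0,\quad0\le p\le n,
\]
with $k$ even in the case of $G^+(B,\psi)$. For $0\le a\le n$ and $\max(0,a+p-n)\le i\le\min(a,p)$, put $m=c+a+p-2i$ and
\begin{equation}\label{weights}
\begin{split}
W_c(i)={}&\frac{[a]!\,[n-a]!\,[p]!\,[n-p]!}{[n]!\,[i]!\,[a-i]!\,[p-i]!\,[n-a-p+i]!}\\
&\times\frac{[m+1]\,[c+n+1]!\,[c+p-i]!\,[c+a-i]!}{[c]!\,[c+a+p-i+1]!\,[c+n-i+1]!}.
\end{split}
\end{equation}

\begin{lemma}\label{split}
We have $\sum_iW_c(i)=1$. For each $0\le a\le n$, the function
\[
f_a(k,l)=\sum_iW_c(i)\,\varphi_{c+a+p-2i}
\]
satisfies $f_a\prec_{u^n}\Psi$.
\end{lemma}
\begin{proof}
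We first work on $O_N^+$ or $SU_q(2)$, where odd labels are available. Let $b=n-a$, and let $\iota:H_n\to H_b\ten H_a$ be an isometric intertwiner. For a column $x$ put
\[
y=(1\ten u^a)\iota x,\qquad F(x)=\iota^*(1\ten u^a)^*\Psi(y).
\]
The Kadison--Schwarz inequality gives $F(x)^*F(x)\le\Psi(y)^*\Psi(y)\le\Psi(x^*x)$. As in \eqref{coeff}, $F$ acts on $x_{k,\alpha}(z)$ by applying to $z$ the intertwiner
\[
\sum_m\varphi_m\,(\iota^*\ten1)(1\ten\Pi_m^{u^a,k})(\iota\ten1).
\]
On the component $u^l$, the $m$-th summand is $\varphi_m$ times the squared modulus of the recoupling coefficient between $u^l\subset u^n\ten u^k$ and $u^l\subset u^b\ten u^m$ inside $u^b\ten u^a\ten u^k$. These squares sum to $1$.

The representation category of $O_N^+$ is that of $SU_{-q}(2)$, whose recoupling coefficients agree up to sign with those of $SU_q(2)$ \cite{Ba96,NT}. By the $q$-Racah formula \cite{KR,KL}, the squared modulus is
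\[
[n+1][m+1]\prod_{(x_1,x_2,x_3)}\vartheta(x_1,x_2,x_3)\cdot\bigg(\sum_{\nu}\frac{(-1)^\nu[\nu+1]!}{\prod_{j=1}^4[\nu-s_j]!\prod_{j=1}^3[s'_j-\nu]!}\bigg)^2.
\]
The product runs over the triples $(b,a,n)$, $(n,k,l)$, $(a,k,m)$, $(b,m,l)$. For a triple with half-sum $s_j$,
\[
\vartheta(x_1,x_2,x_3)=\frac{[s_j-x_1]!\,[s_j-x_2]!\,[s_j-x_3]!}{[s_j+1]!}.
\]
The $s_j'$ are the half-sums of $(a,b,k,l)$, $(n,m,a,l)$ and $(n,m,b,k)$, and $\max s_j\le\nu\le\min s'_j$. In our parameters,
\begin{align*}
(s_j)&=(n,\ c+n,\ c+a+p-i,\ c+n-i),\\
(s'_j)&=(c+n,\ c+n+a-i,\ c+n+p-i).
\end{align*}
Only $\nu=c+n$ occurs, and its term has modulus
\[
\frac{[c+n+1]!}{[c]!\,[i]!\,[a-i]!\,[p-i]!\,[b-p+i]!}.
\]
The four factors $\vartheta$ are
\[
\frac{[a]![b]!}{[n+1]!},\quad\frac{[p]![n-p]![c]!}{[c+n+1]!},\quad\frac{[i]![a-i]![c+p-i]!}{[c+a+p-i+1]!},\quad\frac{[p-i]![b-p+i]![c+a-i]!}{[c+n-i+1]!}.
\]
Multiplying out gives \eqref{weights}. Hence $F=F_{f_a}^{u^n}$, which proves the lemma for $O_N^+$ and $SU_q(2)$.

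For $\G=G^+(B,\psi)$ we transfer the inequality by monoidal equivalence, as Freslon \cite{Fr} does for multipliers in one variable. By \cite{DV}, $\G$ is unitarily monoidally equivalent to the even part of $SU_q(2)$. Denote the representations of the latter by $\tilde u^m$, acting on $\tilde H_m$, and the correspondence of intertwiners by $T\mapsto\tilde T$. By \cite[Theorem 3.9]{BDV}, applied in both directions, there are nonzero unital $C^*$-algebras $\B_1,\B_2$ and unitaries
\[
X^m\in B(\tilde H_m,H_m)\ten\B_1,\qquad Y^m\in B(H_m,\tilde H_m)\ten\B_2\qquad(m\text{ even})
\]
such that $X^0=Y^0=1$, $X^k_{13}X^l_{23}\tilde T=TX^m$ and $Y^k_{13}Y^l_{23}T=\tilde TY^m$ for all intertwiners $T:u^m\to u^k\ten u^l$. These relations say that $(\id\ten\theta)(u^m)=X^m\tilde u^mY^m$ defines a unital homomorphism
\[
\theta:\A\to\B_1\ten\mathcal O(SU_q(2))\ten\B_2.
\]
It preserves adjoints, because it sends each $u^m$ to a unitary. It also satisfies $\theta P_m=P_m\theta$.

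For $x\in H_n\ten\A\ten\CC$ let $x'=Y^n\theta(x)$. This is a column over $\mathcal O(SU_q(2))$ with coefficients in $\B_1\ten\B_2\ten\CC$. Then $x'^*x'=\theta(x^*x)$ and $(P_kx)'=P_kx'$. From $\theta(u^nx)=X^n\tilde u^nx'$ we get
\[
\big((u^n)^*P_l(u^nx)\big)'=(\tilde u^n)^*P_l(\tilde u^nx').
\]
Thus $(F^{u^n}_{f_a}x)'=F_{f_a}^{\tilde u^n}x'$. Put $\zeta=\Psi(x^*x)-F^{u^n}_{f_a}(x)^*F^{u^n}_{f_a}(x)$. The case of $SU_q(2)$ shows that $\theta(\zeta)\ge0$. Applying the Haar state of $SU_q(2)$ to $\theta(y^*\zeta y)$ gives $E(y^*\zeta y)\ge0$ for all $y\in\A\ten\CC$. Hence $\zeta\ge0$ in $C_r(\G)\ten_{\min}\CC$.
\end{proof}

\subsection{Proof of the asymptotic bounds}
\begin{proof}[Proof of Proposition \ref{max}]
Let $n=2j$. Write $(x)_Q=\prod_{\nu=1}^x(1-Q^\nu)$, so that
\[
[x]!=q^{-x(x-1)/2}(1-Q)^{-x}(x)_Q.
\]
Substituting in \eqref{weights} gives $W_c(i)=W(i)Z_c(i)$, where
\begin{align*}
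W(i)&=Q^{(a-i)(p-i)}\frac{(a)_Q(n-a)_Q(p)_Q(n-p)_Q}{(n)_Q(i)_Q(a-i)_Q(p-i)_Q(n-a-p+i)_Q},\\
Z_c(i)&=(1-Q^{m+1})\frac{(c+n+1)_Q(c+p-i)_Q(c+a-i)_Q}{(c)_Q(c+a+p-i+1)_Q(c+n-i+1)_Q}.
\end{align*}
We have $\frac12\le(x)_Q\le1$, and $(x)_Q/(c)_Q=1+O(Q^{c+1})$ for $x\ge c$. Hence
\[
W(i)=O(Q^{(a-i)(p-i)}),\qquad Z_c(i)=1+O(Q^{c+1}).
\]
Letting $c\to\infty$ shows that $\sum_iW(i)=1$.

Define two matrices indexed by $0\le p,a\le n$:
\[
G_{pa}=\sum_iW(i)\,r^{a+p-2i},\qquad G^0_{pa}=r^{|a-p|}.
\]
Write $i=\min(a,p)-\nu$ with $\nu\ge0$. Then
\[
(a-i)(p-i)=\nu(\nu+|a-p|),\qquad m=c+|a-p|+2\nu,\qquad|r^m-r^{c+|a-p|}|\le2\nu t.
\]
Since $W$ and $W_c$ both have total mass $1$, we may subtract the value at $\nu=0$ and sum over $\nu\ge1$. This gives
\begin{equation}\label{G}
G_{pa}-G^0_{pa}=O(tQ^{1+|a-p|}),\qquad\sum_iW_c(i)r^m-r^cG_{pa}=O(tQ^{c+2+|a-p|}).
\end{equation}
Note that $\max(k,l)=c+j+|p-j|$. From \eqref{tails} and \eqref{G} we obtain
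\begin{align}
wf_a(k,l)&=\beta r^cG_{pa}+O\big(tQ(6Q)^{c+|a-p|}\big),\label{fa}\\
f(k,l)&=\beta r^{c+j}G^0_{pj}+O\big(tQ(6Q)^{c+|j-p|}\big).\label{f}
\end{align}

We now match the leading terms exactly. The matrix $(1-r^2)(G^0)^{-1}$ is tridiagonal, with off-diagonal entries $-r$ and diagonal $(1,1+r^2,\dots,1+r^2,1)$. As an operator on $\ell_1$, therefore,
\[
\|(G^0)^{-1}\|\le\frac{1+r}{1-r}\le\frac3t.
\]
By \eqref{G}, $\|G-G^0\|=O(tQ)$, so $(G^0)^{-1}G=1+O(Q)$ uniformly in $n$ and $t$. Hence the equation $G\gamma=r^jG^0e_j$ has a real solution with
\[
\|\gamma\|_1\le r^j(1+O(Q))\le r(1+O(Q)).
\]
Here we used $j\ge1$. Put $g=f-w\sum_a\gamma_af_a$. The leading terms of \eqref{fa} and \eqref{f} cancel, so for every $c$,
\[
\sum_p|g(c+p,c+n-p)|=O\big(tQ(6Q)^c\big).
\]
Also $[k+1][l+1]/[n+1]=O(q^{n-k-l})=O(Q^{-c})$. The constant of Lemma \ref{haar} for $g$ is thus $O(t^2Q^2\sum_c(36Q)^c)=O(t^2Q^2)$. Together with Lemma \ref{split} and \eqref{sum}, this yields
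\[
g\prec_{u^n}O(Q)\cdot(t^2QE),\qquad w\sum_a\gamma_af_a\prec_{u^n}w\|\gamma\|_1^2\cdot(w\Psi).
\]
One more application of \eqref{sum} gives
\[
f\prec_{u^n}\big(w\|\gamma\|_1^2+O(Q)\big)\big(w\Psi+t^2QE\big).
\]
Lemma \ref{kernel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In both families $\Ad(A_0)\subset\{u^2,u^4,\dots\}$, and all irreducible representations are self-conjugate. By Propositions \ref{criterion} and \ref{max}, there is an absolute $C_1$ such that for $\rho\in\St$ and $0<t\le1$,
\[
I_{A_0}(e^{-tA_0}\rho)\le\big(e^{-2t}+O(Q)\big)I_{A_0}(\rho)\le e^{C_1Q-2t}I_{A_0}(\rho).
\]
Iteration gives the factor $e^{C_1Q(t+1)-2t}$ for all $t>0$. By Lemma \ref{standard},
\[
D(\rho)\le\frac{e^{C_1Q}}{2-C_1Q}\,I_{A_0}(\rho),\qquad\text{so}\qquad\CLSI(A_0)\ge1-O(Q).
\]
As $Q\le4/N^2$, rescaling from $A_0$ to $A$ gives both lower bounds.

The upper bound for $O_N^+$ is the spectral gap. For $G^+(B,\psi)$, let $\alpha:B\to\A\ten B$ be the defining action and take $\R=B$. As a representation $B=u^0\oplus u^2$, so
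\[
E\alpha(b)=\psi(b)1,\qquad A\alpha(b)=\frac{\alpha(b)-\psi(b)1}{d-1}.
\]
A minimal projection $b$ in a summand $M_k$ of $B$ has $\psi(b)=k/d\le d^{-1/2}$. Let $\rho=\frac12(1+\alpha(b)/\psi(b))$. Then $E\rho=1$ and $\rho\ge\frac12$, so
\[
I_A(\rho)=\frac{\tau((\rho-1)\log\rho)}{d-1}\le\frac{D(\rho)+\log2}{d-1}.
\]
Since $\alpha(b)$ is a projection, $\log\rho\ge\alpha(b)\log(1/\psi(b))-\log2$ and $\tau(\rho\alpha(b))\ge\frac12$. Thus $D(\rho)\ge\frac14\log d-\log2$. This proves the upper bound for large $d$. For bounded $d$ it follows from $\CLSI(A)\le1/(d-1)$.
\end{proof}

\section{Other examples}
\subsection{Compact Lie groups}
Let $G$ be a connected compact Lie group with a bi-invariant metric. Let $A=-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of the Lie algebra $\mathfrak g$. Then $\eta(x)$ is the differential of $x$ at the identity, and $\mathbf v$ is the usual adjoint representation on $\mathfrak g_{\mathbb C}$. The Ricci operator of $G$ is $-\frac14\sum\operatorname{ad}(X_i)^2$, so the constant in Theorem \ref{main} i) is its least eigenvalue. For scalar functions the $\la$-gradient estimate is equivalent to $\operatorname{Ric}\ge\la$ \cite{RS}. Hence the factor $\frac14$ in Theorem \ref{main} i) is optimal.

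The generator $A$ is semisimple exactly when $\mathfrak g$ is. In that case Corollary \ref{gap} applies to convolution with any symmetric conjugation-invariant probability measure on $G$.

At the other extreme, \eqref{ad} shows that $\mathbf v$ is trivial for the dual of a discrete group. For Fourier multipliers, Theorem \ref{main} therefore gives only the known bound $0$.

\subsection{Free unitary quantum groups}
We obtain a semisimple generator by centralizing a classical Brownian motion, a procedure used in \cite[Section 3.2]{BGJ} and \cite{De}.

\begin{prop}
For $N\ge2$, the quantum group $U_N^+$ admits an ergodic semisimple central generator. Hence Corollary \ref{gap} applies to $U_N^+$.
\end{prop}
\begin{proof}
Restrict each representation of $U_N^+$ to $SU(N)$, and let $\mathsf C=-\sum X_i^2$ be the Casimir element of $SU(N)$. Right translations by $SU(N)$ are trace preserving automorphisms of $\M$. Let $\alpha_t$ be their average against the heat kernel at time $t$, and let $\Delta^\dagger:\M\bten\M\to\M$ be the trace adjoint of $\Delta$. By orthogonality, $\Psi_t=\Delta^\dagger(\alpha_t\ten\id)\Delta$ is a central Markov map with eigenvalues $\Tr_\pi(e^{-t\mathsf C})/n_\pi$. Thus $\lim_n\Psi_{t/n}^n=e^{-tA}$ is a central Markov semigroup, with $\la_\pi=\Tr_\pi(\mathsf C)/n_\pi$.

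By additivity, $\epsilon(A\chi_\pi)=\Tr_\pi(\mathsf C)$ for every finite dimensional representation $\pi$. Since $\mathfrak{su}(N)$ is spanned by commutators, $\Tr_\pi(X_i)=0$, and so $\Tr_{\bar\pi\ten\pi}(\mathsf C)=2n_\pi\Tr_\pi(\mathsf C)$. This says that $\Gamma_\epsilon(\chi_\pi,\chi_\pi)=0$, so $A$ is semisimple.

Let $u$ be the fundamental representation and let $\pi$ be a nontrivial irreducible representation. By the fusion rules \cite{Ba97}, $\pi\ten\bar\pi$ contains the nontrivial component of $u\ten\bar u$ or of $\bar u\ten u$. That component restricts to the adjoint representation of $SU(N)$. Hence $\pi$ is nontrivial on $SU(N)$ and $\la_\pi>0$. So $A$ is ergodic.
\end{proof}

\end{document}
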